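\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ess}{\mathbf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bo}{\mathsf b}
\newcommand{\tE}{\widetilde E}
\newcommand{\can}{\mathrm{can}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\TCt}{TC_\nabla}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
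\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Covering homology and iterated algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare twice iterated algebraic K-theory with the covering homology of the two-dimensional torus and its upper triangular isogenies. We construct a trace map from the first to the second, and prove that modulo a suitable finite complex the covering homology of $A$ is the equalizer of two maps $TC(TC^-(A))\rra TC(TP(A))$. This applies to all discrete commutative rings, and to examples of every chromatic height.

For perfectoid rings we evaluate the equalizer. In particular, the covering homology of the valuation ring of $\mathbb C_p$ agrees with the algebraic K-theory of complex K-theory, modulo any finite complex of type two, in all large degrees. The covering homology of $\Fp$ is built from four copies of $TC(\Z)$ and one of $TC(\Fp)$.
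\end{abstract}

\section{Introduction}

Covering homology was introduced by Brun, Carlsson and Dundas \cite{BCD} as a tool for studying red shift. One replaces the circle in the definition of topological cyclic homology by a torus, and takes a homotopy limit of fixed point spectra of the Loday functor $\Lambda_{\T^n}A$ over a system of isogenies. The result was meant to be a calculable substitute for $n$-fold iterated algebraic K-theory. Carlsson, Douglas and Dundas \cite{CDD} record this as a hope. They ask for calculations, starting with $\Fp$, and expect the best theories to come from well chosen subsystems of isogenies.

The progress since then concerns chromatic height. Veen \cite{Veen} detected $v_{n-1}$ in $(\Lambda_{\T^n}\Fp)^{h\T^n}$ for a range of $n$, and Zha \cite{Zha} has determined the height of $(\Lambda_{\T^n}A)^{h\T^n}$ for connective $A$. So the fixed points have the same height as iterated K-theory in the expected cases. This does not tell us whether the two theories have similar homotopy groups. We address that question for $n=2$.

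Fix a prime $p$, and let $\TCt(A)$ be the covering homology of a connective commutative $\ess$-algebra $A$ with respect to the isogenies
$$\begin{pmatrix}p^a&b\\0&p^c\end{pmatrix}\colon\T^2\to\T^2,\qquad a,c\ge0,\quad b\in\Z .$$
We construct (\ref{def:trace}) a natural trace $K(K(A))\to TC(TC(A))\to\TCt(A)$. Recall that $TC(A)$ is the equalizer of two ring maps $\can,\varphi\colon TC^-(A)\to TP(A)$ \cite{NS}. Our main theorem (\ref{theo:main}) says that covering homology is what one gets by moving this equalizer outside the second application of $TC$:
$$V\wedge\TCt(A)\simeq V\wedge\eq\bigl(TC(TC^-(A))\rra TC(TP(A))\bigr).$$
Here $V$ is a finite complex. If $A$ is an $\Fp$-algebra we may take $V=\ess/p$, so that the formula holds after $p$-completion. If $A$ is any discrete commutative ring we may take $V$ of type $2$. If $A$ receives a ring map from Hahn and Wilson's $BP\langle h\rangle$ we may take $V$ of type $h+2$, which is the height predicted by red shift.

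For perfectoid rings we can calculate the right hand side (\ref{theo:perf}). Let $\cO_C$ be the valuation ring of a complete algebraically closed extension of $\mathbb Q_p$, so that $K(\cO_C)\simeq TC(\cO_C)\simeq ku$ after $p$-completion. We obtain (\ref{theo:OC}) a cofiber sequence of $p$-complete spectra
$$TC(ku)\to\TCt(\cO_C)\to\cofib\bigl(TC(\Z)\to TC(\cO_C)\bigr).$$
The last term has height one. It follows (\ref{cor:OC}) that for $V$ of type $2$ the trace
$$V_*K(K(\cO_C))\to V_*\TCt(\cO_C)$$
is an isomorphism in all large degrees. Thus the whole $v_2$-periodic part of $K(ku)$, the spectrum which classifies virtual two-vector bundles \cite{BDRR}, is the covering homology of a discrete ring. We also calculate $\TCt(\Fp)$ up to extensions (\ref{theo:Fp}), and find that its mod $p$ homotopy is $v_1$-periodic in large degrees.

The choice of isogenies has a geometric explanation. Think of $\T^2$ as the trivial circle bundle over the circle. Its gauge group is equivalent to $\T\times\Z$, where $\Z$ is generated by a Dehn twist. Since $TC^-(A)$ is the ring of functions on a loop space modulo rotation, a loop in that quotient involves a circle bundle. So $THH(TC^-(A))$ should be compared with the fixed points of $\Lambda_{\T^2}A$ under the whole gauge group. The triangular isogenies are generated by the Dehn twist, its inverse and the $p$-th power maps of the two circles. We prove nothing about other systems of isogenies or about tori of higher rank.

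Section 2 fixes notation and places the argument among related constructions. In Section 3 we show that $\TCt(A)$ is the topological cyclic homology of a single cyclotomic spectrum. Section 4 constructs the trace, and Section 5 proves the main theorem. Section 6 treats perfectoid rings, and Section 7 contains the two examples.

\section{Guide to the comparison}

The proof compares two cyclotomic spectra. The first, $Y$, is obtained from $\Lambda_{\T^2}A$ by taking the limit over those triangular isogenies which leave the second coordinate alone. The second is the equalizer $\cE$ of $THH(TC^-(A))\rra THH(TP(A))$. We write $Y$ as an equalizer too, and map one diagram to the other. This map need not be an equivalence on either term. However, on the two cofibers $\can$ induces an equivalence and $\varphi$ induces zero, so the errors cancel.

Notation: spectra are considered up to $p$-completion, so an \emph{equivalence} is a map which is an equivalence modulo $p$. A map $f$ is a \emph{$V$-equivalence} if $V\wedge f$ is an equivalence. All functors and limits are derived. We write $\T=\mathbb R/\Z$ and $\T^2=\T_1\times\T_2$, and we regard $\T_2$ as the quotient $\T^2/\T_1$.

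\subsection{The Loday functor of the torus}\label{sec:loday}

For a torus $G$, a \emph{$G$-spectrum} is a genuine $G$-spectrum, considered up to maps which are equivalences on the fixed points of all finite $p$-subgroups. Accordingly, for a closed subgroup $H$ we write $Z^H$ for the homotopy limit of the $Z^K$ over the finite $p$-subgroups $K\subseteq H$. We call $Z$ \emph{bounded below} if the $Z^K$ have a common lower bound. For a family $\cF$ of subgroups we use the cofiber sequence $E\cF_+\to S^0\to\tE\cF$, and $\cF[K]$ is the family of subgroups not containing $K$.

We write $\Phi$ for the geometric $C_p$-fixed points of a $\T$-spectrum, regarded again as a $\T$-spectrum. A \emph{precyclotomic spectrum} \cite{BlM15} is a $\T$-spectrum $Y$ with a map $r\colon\Phi Y\to Y$. It is \emph{cyclotomic} if $r$ is an equivalence. In either case $TC(Y)$ is the equalizer of the identity and $Y^\T\to(\Phi Y)^\T\to Y^\T$. A map of cyclotomic spectra which is a $V$-equivalence of underlying spectra is a $V$-equivalence on all geometric fixed points, and hence on $TC$.

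Define endomorphisms of $\T^2$ by
$$\delta(x,y)=(x+y,y),\qquad\alpha_1(x,y)=(px,y),\qquad\alpha_2(x,y)=(x,py).$$
They satisfy $\alpha_1\delta=\delta^p\alpha_1$ and $\delta\alpha_2=\alpha_2\delta^p$. We write $\Phi_iZ$ for the geometric fixed points of a $\T^2$-spectrum under $\ker\alpha_i$, regarded as a $\T^2$-spectrum by means of $\alpha_i$. A superscript $h\delta$ denotes homotopy fixed points for the infinite cyclic group $\langle\delta\rangle$.

We use the model $\Lambda_EA=E\otimes A$ of the Loday functor in commutative orthogonal ring spectra, due to Brun, Dundas and Stolz \cite{BDS}. They prove that, for a free cofibrant $\T^n$-space $E$ and a finite subgroup $K\subset\T^n$, the geometric diagonal $\Lambda_{E/K}A\to\Phi^K\Lambda_EA$ is a natural equivalence. Its inverse gives the restriction maps. Throughout the paper $A$ is connective and commutative, and
$$M=\Lambda_\T A=THH(A),\qquad X=\Lambda_{\T^2}A .$$
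So $\delta$ acts on $X$, covering its action on $\T^2$, and $\Phi_1X\simeq X\simeq\Phi_2X$.

We also need the relative version. If $B$ is a commutative ring $\T$-spectrum, let $NB=\T^2\otimes_{\T_1}B$. The functor $N$ is left adjoint to restriction, $\delta$ acts on it, and $NM=X$. There are natural diagonal equivalences
\begin{equation}\label{eq:diag}
N\Phi B\simeq\Phi_1NB,\qquad NB\simeq\Phi_2NB,
\end{equation}
which for $B=M$ are the ones above. Indeed, $NB$ is the cyclic bar construction of $B$. Its $p^l$-fold edgewise subdivision is, as a $C_{p^k}\times C_{p^l}$-spectrum, degreewise a norm from $C_{p^k}$. So the equivalences follow from the monoidality of geometric fixed points and the diagonal theorem for norms, as in \cite{ABGHLM}.

\subsection{Related constructions}

Section \ref{sec:tate} adapts the Tate orbit lemma and the equalizer formula of Nikolaus and Scholze \cite[II.2.1, II.4.10]{NS} to a circle sitting inside a torus. Quigley and Shah \cite{QS} carried out a similar program for the circle inside $O(2)$. The relation between iterated traces, double loop spaces and the mapping class group of the torus was emphasized by To\"en and Vezzosi \cite{TV}. Recovering a module with group action from its homotopy fixed points, as we do in Section \ref{sec:EM}, is a form of the unipotence studied by Mathew, Naumann and Noel \cite{MNN}. The map which moves an equalizer outside $TC$ is a coassembly map of the kind used by Burklund, Hahn, Levy and Schlank \cite{BHLS}. Their work shows that such maps need not be equivalences, even at the top height.

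\section{Covering homology as topological cyclic homology}

In this section we take the limit defining $\TCt(A)$ one circle at a time. The Dehn twist is what makes the result of the first step cyclotomic.

\subsection{The triangular isogenies}

Let $\cC$ be the monoid of isogenies from the introduction. Each of its elements is uniquely of the form $\alpha_2^c\delta^b\alpha_1^a$. Following \cite[Section 7]{BCD}, $\TCt(A)$ is the homotopy limit of $\alpha\mapsto X^{\ker\alpha}$ over the twisted arrow category of $\cC$. A factorization $\alpha=\beta\alpha'\gamma$ is a morphism $\alpha\to\alpha'$, and it acts by the restriction map $R_\gamma$ followed by an inclusion of fixed points.

Let $U=X^{\T_1}$. Since $\delta$ is the identity on $\T_2$, it acts on the $\T_2$-spectrum $U$. The diagonals give commuting maps
$$R\colon U\to(\Phi_1X)^{\T_1}\simeq U,\qquad r\colon\Phi U\to(\Phi_2X)^{\T_1}\simeq U,$$
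with $R\delta=\delta^pR$ and $r\delta^p=\delta r$. Write $\res$ for restriction from $\langle\delta\rangle$ to $\langle\delta^p\rangle$. Then $U^{h\delta}$ is precyclotomic, with structure map
$$\Phi(U^{h\delta})\simeq(\Phi U)^{h\delta}\xrightarrow{\res}(\Phi U)^{h\delta^p}\xrightarrow{r}U^{h\delta},$$
and likewise for $U^{h\delta^p}$.

\begin{Def}
The precyclotomic spectrum $Y$ is the equalizer of $R,\res\colon U^{h\delta}\to U^{h\delta^p}$.
\end{Def}

\begin{prop}\label{prop:TCY}
There is a natural equivalence $\TCt(A)\simeq TC(Y)$.
\end{prop}

\begin{proof}
The functor from the twisted arrow category to $\cC$ which remembers $\gamma$ is a cartesian fibration. Its fiber is equivalent to the opposite of the poset of finite $p$-subgroups of $\T^2$, since each of these is the kernel of an element of $\cC$, unique up to a power of $\delta$. Hence $\TCt(A)\simeq(X^{\T^2})^{h\cC}$, with $\cC$ acting by the restriction maps.

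Let $\cC\to\mathbb N$ be the homomorphism given by the exponent $c$, and let $\cC_1$ be its kernel. The elements of degree $c$ form a free right $\cC_1$-set on $\alpha_2^c$. By cofinality, the right Kan extension of $X^{\T^2}$ to $\mathbb N$ is therefore $(X^{\T^2})^{h\cC_1}$, with the generator acting through $\alpha_2$. The monoid $\cC_1$ is freely generated over the group $\langle\delta\rangle$ by the biset $\langle\delta\rangle\alpha_1$, which is free on each side. So a homotopy limit over $\cC_1$ is the equalizer of $\alpha_1$ and $\res$, as maps from $h\delta$-fixed points to $h\delta^p$-fixed points. Since $X^{\T^2}=U^{\T_2}$, we get $(X^{\T^2})^{h\cC_1}\simeq Y^{\T_2}$, and $\alpha_2$ acts as $Y^{\T_2}\to(\Phi Y)^{\T_2}\to Y^{\T_2}$. The limit over $\mathbb N$ is $TC(Y)$.
\end{proof}

\subsection{A Tate orbit lemma for the torus}\label{sec:tate}

Let $\cF_j$ be the family of finite $p$-subgroups $K\subset\T^2$ with $|K\cap\T_1|\le p^j$. Then $\cF_0=\cF[\ker\alpha_1]$, and $K\in\cF_{j+1}$ if and only if $\alpha_1(K)\in\cF_j$. The members of $\cF_0$ are the graphs $\delta^a(0\times C_{p^l})$. Put $\bo Z=F((E\cF_0)_+,Z)$, and call $f$ a \emph{$\bo$-equivalence} if $\bo f$ is an equivalence.

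\begin{lemma}\label{lem:orbit}
If $Z$ is a bounded below $\T^2$-spectrum, then $F(\tE\cF_j,(E\cF_0)_+\wedge Z)\simeq*$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Restrict to a finite $p$-subgroup $G$. By isotropy separation, $(E\cF_0)_+\wedge Z$ has a finite filtration with quotients
$$Z_K=E(G/K)_+\wedge\tE\cF[K]\wedge Z,\qquad K\subseteq G,\quad K\in\cF_0 .$$
Since $\T_1$ embeds in $\T^2/K$, there is a character $\chi$ of $\T^2$ which is trivial on $K$ and is the identity on $\T_1$. The subgroups of $G$ on which $\chi^p$ is trivial lie in $\cF_1$, so $\tE\cF_j\simeq\tE\cF_j\wedge S^{\infty\chi^p}$. It is therefore enough to show that $F(S^{\infty\chi^p},Z_K)$ is trivial. Its $H$-fixed points vanish unless $K\subseteq H$, and then they are
$$\holim_k\,(S^{-k\chi^p}\wedge\Phi^KZ)_{hH/K}.$$
Homotopy orbits commute with the limit of the Postnikov tower. After reducing modulo $p$ we may thus replace $\Phi^KZ$ by the Eilenberg--Mac Lane spectrum of an $\Fp[H/K]$-module. On homotopy groups the maps in the tower are now cap product with $c_1(\chi^p)=p\,c_1(\chi)$, which is zero.
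\end{proof}

The definition of the $\T_2$-spectrum $Y$ makes sense for any bounded below $\T^2$-spectrum $Z$ with an action of $\delta$ and an equivalence $\Phi_1Z\simeq Z$ carrying $\delta$ to $\delta^p$. We then write $U(Z)$ and $Y(Z)$. Put
$$U^-(Z)=(\bo Z)^{\T_1},\qquad U^t(Z)=(\bo\Phi_1\bo Z)^{\T_1}.$$
The action of $\delta$ on $Z$ induces an automorphism of $\bo\Phi_1\bo Z$ which covers $\delta^p$, and we call it $\delta^p$. The map from fixed points to geometric fixed points gives $\can\colon U^-\to U^t$, with $\can\,\delta=\delta^p\can$. The map $\bo Z\simeq\bo\Phi_1Z\to\bo\Phi_1\bo Z$ gives $\varphi\colon U^-\to U^t$, which commutes with $\delta^p$.

\begin{prop}\label{prop:NS}
There is a natural equivalence of $\T_2$-spectra
$$Y(Z)\simeq\eq\bigl(\can,\,\varphi\circ\res\colon U^-(Z)^{h\delta}\rra U^t(Z)^{h\delta^p}\bigr).$$
For $Z=X$ it is an equivalence of precyclotomic spectra.
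\end{prop}

\begin{proof}
Let $\iota\colon U\to U^-$ be the completion map. By naturality $\varphi\iota R=\can\,\iota$, so $\iota$ and $\varphi\iota$ define a map from the pair $(R,\res)$ to the pair $(\can,\varphi\circ\res)$. For $Z=X$ this map is precyclotomic. Indeed $\Phi_2$ preserves $\bo$-equivalences, so there is a natural map $\Phi_2\bo\to\bo\Phi_2$ under $\Phi_2$, and it supplies the structure maps of the target.

Let $D_j=F(\tE\cF_j,Z)^{\T_1}$ for $j\ge0$. Then $D_0$ is the fiber of $\iota$, and $\holim_jD_j\simeq*$. Let $D_{-1}$ be the fiber of $\varphi\iota$. We claim that $R$ induces an equivalence $D_j\to D_{j-1}$ for each $j\ge0$. For $j\ge1$, Lemma \ref{lem:orbit} gives
$$D_j\simeq F(\tE\cF_j,\tE\cF_0\wedge Z)^{\T_1}\simeq F(\tE\cF_{j-1},\Phi_1Z)^{\T_1}\simeq D_{j-1}.$$
For $j=0$, the maps $Z\to\bo Z$ and $\tE\cF_0\wedge Z\to\tE\cF_0\wedge\bo Z$ have the same fiber, so we need only see that $\Phi_1\bo Z\to\bo\Phi_1\bo Z$ is an equivalence. This holds because $\tE\cF_0\wedge\bo Z$ is the cofiber of $(E\cF_0)_+\wedge Z\to\bo Z$, and $F(\tE\cF_1,-)$ vanishes on both terms, again by the lemma.

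The fiber of the map of equalizers is the fiber of $R-\res\colon D_0^{h\delta}\to D_{-1}^{h\delta^p}$. Filter the source by the $D_j^{h\delta}$ and the target by the $D_{j-1}^{h\delta^p}$. Both filtrations are complete, $R$ is a filtered equivalence, and $\res$ raises filtration by one. Hence $R-\res$ is an equivalence.
\end{proof}

For $Z=X$ the underlying spectra of the two terms are $(X^{h\delta})^{h\T_1}$ and $((X^{h\delta})^{tC_p})^{h\T_1/C_p}$. By \cite[II.4.2]{NS} the latter is $(X^{h\delta})^{t\T_1}$.

\subsection{The cyclotomic structure}

\begin{prop}\label{prop:cyc}
The precyclotomic spectrum $Y$ is bounded below and cyclotomic.
\end{prop}

\begin{proof}
It is bounded below because it is a finite limit of sequential limits of connective $\T_2$-spectra. It is enough to show that the iterated structure map $\Phi^lY\to Y$ is an equivalence of underlying spectra for all $l$, for then $r$ is an equivalence on all geometric fixed points.

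Let $G=\T_1\times C_{p^l}$ and $Z=\tE\cF[C_{p^l}]\wedge X$, where the first factor is pulled back from $\T_2$. As a $C_{p^l}$-complex that factor has finitely many cells in each dimension. Smashing with it therefore commutes with sequential limits of connective spectra, and $\Phi^lY\simeq Y(Z)^{C_{p^l}}$. Apply Proposition \ref{prop:NS} to $Z$. On $C_{p^l}$-fixed points, the source of $\can$ and the fiber of $\can$ are
\begin{equation}\label{eq:two}
\bigl((\bo Z)^G\bigr)^{h\delta}\qquad\text{and}\qquad\bigl(((E\cF_0)_+\wedge Z)^G\bigr)^{h\delta}.
\end{equation}
We show that each is mapped by an equivalence to the corresponding spectrum for $l=0$.

The subgroups of $G$ which lie in $\cF_0$ and surject onto $C_{p^l}$ are the graphs $K_a=\delta^a(0\times C_{p^l})$, $a\in\Z/p^l$. None of them contains another. Hence the $G$-map
$$Z\to\prod_{a\in\Z/p^l}\tE\cF[K_a]\wedge X$$
is an equivalence on the geometric fixed points of every member of $\cF_0$, and we may replace $Z$ by the product in \eqref{eq:two}. The twist $\delta$ permutes the factors cyclically. So the spectra \eqref{eq:two} project by equivalences to the $h\delta^{p^l}$-fixed points of the factors with $a=0$. These factors are $(\Phi^{K_0}X)^{h\T_1}$ and $\Sigma(\Phi^{K_0}X)_{h\T_1}$. The diagonal identifies $\Phi^{K_0}X$ with $X$ and $\delta^{p^l}$ with $\delta$. By definition, the iterated structure map is exactly this projection followed by this identification.
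\end{proof}

\section{The trace map}

We now map iterated fixed points to toral fixed points. It is important that the inner fixed points are taken for the whole circle, since this is what makes the map invariant under the Dehn twist.

\subsection{Iterated fixed points}

\begin{lemma}\label{lem:theta}
For a commutative ring $\T$-spectrum $B$ there is a natural map of precyclotomic commutative ring spectra
$$\theta_B\colon THH(B^\T)\to((NB)^{\T_1})^{h\delta}$$
extending the map on $B^\T$ given by the unit $B\to NB$. If $\rho\colon B^\T\to(\Phi B)^\T$ and $R\colon(NB)^{\T_1}\to(N\Phi B)^{\T_1}$ are the restriction maps, then $R\circ\theta_B\simeq\res\circ\theta_{\Phi B}\circ THH(\rho)$ as such maps.
\end{lemma}

\begin{proof}
Represent $B^\T$ by a cofibrant commutative ring spectrum $P$, with trivial action, and an equivariant map $P\to B$. Applying $N$ gives a map $\T_2\otimes P\to NB$. Both $\T_1$ and $\delta$ act trivially on its source, which is $THH(P)$, so we may pass to fixed points. This defines $\theta_B$. The map commutes with the second diagonal in \eqref{eq:diag} by naturality, and on $\T_2\otimes P$ that diagonal is the one defining the cyclotomic structure. For the last statement, the two maps $\T_2\otimes P\to\Phi_1NB$ obtained by passing through $(NB)^{\ker\alpha_1}$ and through $N\Phi B$ are equal: they are $\T_2$-equivariant ring maps, and both restrict to $P\to\Phi B\to\Phi_1NB$.
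\end{proof}

\subsection{The comparison map}

Let $M^h=F(E\T_+,M)$ and $M^t=F(E\T_+,\Phi M^h)$. Their $\T$-fixed points are the commutative ring spectra
$$B^-=M^{h\T}=TC^-(A),\qquad B^t=(M^{tC_p})^{h\T}\simeq M^{t\T}=TP(A).$$
The map $\can\colon B^-\to B^t$ is $\rho$ followed by the completion $\Phi M^h\to M^t$. The map $\varphi$ is induced by the completion $M^h\to M^t$ of $M\simeq\Phi M\to\Phi M^h$. Let
$$\cE=\eq\bigl(\can,\varphi\colon THH(B^-)\rra THH(B^t)\bigr).$$
This is a cyclotomic spectrum, and $TC(\cE)$ is the equalizer of $TC(B^-)\rra TC(B^t)$.

By \eqref{eq:diag} and the description of $\cF_0$ as a family of graphs, $N$ takes underlying equivalences to $\bo$-equivalences. So we have maps
$$NM^h\to\bo NM^h\simeq\bo X,\qquad NM^t\to\bo NM^t\simeq\bo\Phi_1NM^h\to\bo\Phi_1\bo X .$$
They commute with the maps $\varphi$, since they do so after composing with the $\bo$-equivalence $X=NM\to NM^h$. Combined with $\theta_{M^h}$ and $\res\circ\theta_{M^t}$, they give precyclotomic ring maps
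$$\theta^-\colon THH(B^-)\to U^-(X)^{h\delta},\qquad\theta^t\colon THH(B^t)\to U^t(X)^{h\delta^p}.$$
These carry $\varphi$ to $\varphi\circ\res$ by the naturality of $\theta$, and $\can$ to $\can$ by the last statement of Lemma \ref{lem:theta}. Taking equalizers and using Proposition \ref{prop:NS}, we get a natural map of cyclotomic spectra
$$\Theta\colon\cE\to Y .$$

\begin{Def}\label{def:trace}
The \emph{trace} is the composite
$$K(K(A))\to TC(K(A))\to TC(TC(A))\to TC(\cE)\xrightarrow{\Theta}TC(Y)\simeq\TCt(A).$$
The first two maps come from the cyclotomic trace, which is multiplicative \cite{BGT}. The third comes from the description of the ring $TC(A)$ as the equalizer of $B^-\rra B^t$.
\end{Def}

By construction, its composite with the projection to $\Lambda_{\T^2}A$ is the iterated Dennis trace.

\section{The comparison theorem}

Since $\cE$ and $Y$ are cyclotomic, we only have to study $\Theta$ on underlying spectra. In this section all group actions are understood in the Borel sense.

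\subsection{Admissible complexes}

\begin{Def}
A nonzero finite $p$-local spectrum $V$ of positive type is \emph{admissible} for $A$ if the unit map $\ess\to\End(V)\wedge TC^-(A)$ extends over some Postnikov section $\tau_{\le d}\ess$.
\end{Def}

\begin{ex}\label{ex:adm}
Suppose that there is a map of associative ring spectra $A_0\to A$ with $V\wedge TC(A_0)$ bounded above. Then $V$ is admissible for $A$, because the unit factors through $\End(V)\wedge TC(A_0)$. This gives the following cases.
\begin{enumerate}
\item If $A$ is an $\Fp$-algebra, then $\ess/p$ is admissible, since $TC(\Fp)$ is bounded.
\item If $A$ is a $\Z$-algebra, then every $V$ of type $2$ is admissible, by the calculation of $TC(\Z)$ \cite{BoM,Rog}.
\item Hahn and Wilson \cite{HW} construct ring spectra $BP\langle h\rangle$ such that $V\wedge TC(BP\langle h\rangle)$ is bounded for $V$ of type $h+2$. Such a $V$ is admissible whenever $A$ receives an associative ring map from $BP\langle h\rangle$. By Hopkins--Miller obstruction theory this includes the connective cover of the Lubin--Tate spectrum of height $h$ over $\overline{\mathbb F}_p$.
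\end{enumerate}
\end{ex}

For the rest of the section $V$ is admissible for $A$. Let $\mathcal M$ be the $\infty$-category of $M$-modules in spectra with $\T$-action, and let $\lambda$ be the standard character of $\T$.

\begin{lemma}\label{lem:thick}
In $\mathcal M$,
\begin{enumerate}
\item $V\wedge F(\T_+,M)$ lies in the thick subcategory generated by $M$, and
\item $V\wedge M$ lies in the thick subcategory generated by $V\wedge F((\T/C_p)_+,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $e$ so that $p^e$ annihilates $V$, and let $\bar\ess=(\tau_{\le d}\ess)/p^e$, with trivial action. This is a finite extension of suspensions of $H\Fp$, and the unit extends to an equivariant map $\eta\colon\bar\ess\to\End(V)\wedge M$.

(1) The group $[B\T,BSL_1(\tau_{\le d}\ess)]$ is finite. So for some $k>0$ there is an equivariant map $S^{k\lambda-2k}\to\tau_{\le d}\ess$ whose underlying map is the unit. Through $\eta$ it defines a map $S^{k\lambda-2k}\wedge V\wedge M\to V\wedge M$ in $\mathcal M$, and this is an equivalence because its underlying map is the identity. Hence the object $I=S(k\lambda)_+\wedge V\wedge M$ lies in the thick subcategory generated by $M$.

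Both $I$ and $\T_+\wedge V\wedge M\simeq\Sigma V\wedge F(\T_+,M)$ are compact. To see that the second lies in the thick subcategory generated by the first, it is enough to show that an object $L$ which is right orthogonal to $I$ is right orthogonal to $\T_+\wedge V\wedge M$. That is, with $L'=F(V,L)$, we assume $F(S(k\lambda)_+,L')^{h\T}\simeq*$ and must show $L'\simeq*$. The functor $F(S(k\lambda)_+,-)^{h\T}$ preserves colimits, so it also vanishes on $L'\wedge H\Fp$. This says that the $k$-th power of the Euler class $t$ acts invertibly on $(L'\wedge H\Fp)^{h\T}$. That spectrum is $t$-complete, so it is trivial, and so is the cofiber $L'\wedge H\Fp$ of $t$. Therefore $L'\wedge\bar\ess\simeq*$. By means of $\eta$, the spectrum $L'$ is a retract of $L'\wedge\bar\ess$.

(2) The mod $p$ Euler class of $\lambda^p$ is zero. By induction over the Postnikov tower of $\bar\ess$, the equivariant map $S^{-k\lambda^p}\to S^0\to\bar\ess$ is null for large $k$. Using $\eta$ we see that $S^{-k\lambda^p}\wedge V\wedge M\to V\wedge M$ is null in $\mathcal M$. So $V\wedge M$ is a retract of the cofiber $V\wedge F(S(k\lambda^p)_+,M)$, and $S(k\lambda^p)$ is built from finitely many cells of type $\T/C_p$.
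\end{proof}

\subsection{An Eilenberg--Moore equivalence}\label{sec:EM}

In this subsection $B=B^-$, and $B^t$ is a $B$-algebra through $\can$. Call a $B$-module $Q$ \emph{local} if $V\wedge M\wedge_BQ\simeq*$.

\begin{lemma}\label{lem:proj}
Let $L\in\mathcal M$.
\begin{enumerate}
\item The map $M\wedge_BL^{h\T}\to L$ is a $V$-equivalence, and $L^{t\T}$ is local.
\item If $Q$ is local, then $Q\to B^t\wedge_BQ$ is a $V$-equivalence.
\item The map $B^t\wedge_BL^{h\T}\to L^{t\T}$ is a $V$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\in\mathcal M$ there are natural maps
$$I^{h\T}\wedge_BL^{h\T}\to(I\wedge_ML)^{h\T},\qquad I^{h\T}\wedge_BL^{t\T}\to(I\wedge_ML)^{t\T}.$$
They are equivalences for $I=M$, and so by Lemma \ref{lem:thick}(1) for $I=V\wedge F(\T_+,M)$. The Tate construction vanishes on $F(\T_+,L)$, so this proves (1).

The fiber of $L^{h\T}\to L^{t\T}$ is the colimit of the $B$-modules $(S(k\lambda)_+\wedge L)^{h\T}$, and these are finite extensions of suspensions of the $M$-module $L$. So $Q\wedge_BL^{h\T}\to Q\wedge_BL^{t\T}$ is a $V$-equivalence for every local $Q$. The case $L=M$ is (2). For (3), both maps in $B^t\wedge_BL^{h\T}\to B^t\wedge_BL^{t\T}\gets L^{t\T}$ are $V$-equivalences, since $B^t$ and $L^{t\T}$ are local.
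\end{proof}

The circle $\T_1\times0$ is fixed pointwise by $\delta$. Its inclusion therefore makes $X^{h\delta}$ an algebra in $\mathcal M$, and $\theta^-\colon THH(B)\to(X^{h\delta})^{h\T_1}$ is a map of $B$-algebras.

\begin{prop}\label{prop:EM}
The map $M\wedge_BTHH(B)\to X^{h\delta}$ induced by $\theta^-$ is a $V$-equivalence.
\end{prop}

\begin{proof}
The group $\langle\delta\rangle$ is equivalent to the group of gauge transformations of the bundle $\T^2\to\T_2$ which are trivial over the base point. Its classifying space is thus the space $\Omega B\T\simeq\T$ of principal $\T$-bundles over the circle with a trivialized fiber. Writing $E_g$ for the bundle with holonomy $g$, we have
$$X^{h\delta}\simeq\holim_{g\in\T}\,E_g\otimes_\T M .$$
On the term with index $g$, our map is given by the inclusion of $M$ at the trivialized fiber and by $THH(B)=E_g\otimes_\T B\to E_g\otimes_\T M$.

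Cut the circle at the base point. This gives
$$E_g\otimes_\T M\simeq M\wedge_{M\wedge M}M_g,\qquad M\wedge_BTHH(B)\simeq M\wedge_{M\wedge M}(M\wedge_BM),$$
where $M_g$ is $M$ made into an $M\wedge M$-algebra by $1$ and $g$. The limit over the space $\T$ is finite, so it commutes with $M\wedge_{M\wedge M}-$. Our map is therefore obtained by applying this functor to
$$M\wedge_BM\to\holim_{g\in\T}M_g\simeq F(\T_+,M).$$
This is the $V$-equivalence of Lemma \ref{lem:proj}(1) for $L=F(\T_+,M)$.
\end{proof}

\subsection{The Frobenius on the cofibers}

Let $Q^-$ and $Q^t$ be the cofibers of the underlying maps
$$\theta^-\colon THH(B^-)\to(X^{h\delta})^{h\T_1},\qquad\theta^t\colon THH(B^t)\to(X^{h\delta})^{t\T_1}.$$
They are modules over $B^-$ and $B^t$. We have induced maps $\can,\varphi\colon Q^-\to Q^t$, linear over the ring maps with the same names. Their equalizer is the cofiber of $\Theta$.

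\begin{prop}\label{prop:cancel}
After smashing with $V$, the map $\can\colon Q^-\to Q^t$ is an equivalence and the map $\varphi\colon Q^-\to Q^t$ is null.
\end{prop}

\begin{proof}
By Proposition \ref{prop:EM} and Lemma \ref{lem:proj}(1) for $L=X^{h\delta}$, the module $Q^-$ is local. By Lemma \ref{lem:proj}(2), the multiplication $B^t\wedge_{B^-}B^t\to B^t$ is a $V$-equivalence. Hence so is
$$B^t\wedge_{B^-}THH(B^-)\simeq B^t\wedge_{B^t\wedge B^t}(B^t\wedge_{B^-}B^t)\to THH(B^t).$$
Together with Lemma \ref{lem:proj}(3) this shows that $B^t\wedge_{B^-}Q^-\to Q^t$ is a $V$-equivalence. Since $Q^-$ is local, the claim about $\can$ follows from Lemma \ref{lem:proj}(2).

Now regard $B^t$-modules as $B^-$-modules through $\varphi$. Consider the thick subcategory of $B^t$-modules $L$ with $F_{B^-}(V\wedge Q^-,L)\simeq*$. The square of commutative ring spectra
$$\begin{CD}B^-@>\varphi>>B^t\\@VVV@VVV\\M@>\varphi>>M^{tC_p}\end{CD}$$
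commutes. So the action of $B^-$ on an $M^{tC_p}$-module factors through $M$, and since $Q^-$ is local, every such module belongs to the subcategory. Apply $((-)^{tC_p})^{h\T}$ to Lemma \ref{lem:thick}(2). We find that $V\wedge B^t$ lies in the thick subcategory of $B^t$-modules generated by $V\wedge M^{tC_p}$. Thus $V\wedge Q^t$ lies in the one generated by the $M^{tC_p}$-module $V\wedge M^{tC_p}\wedge_{B^t}Q^t$. It follows that every $B^-$-linear map $V\wedge Q^-\to V\wedge Q^t$ is null.
\end{proof}

\begin{theo}\label{theo:main}
Let $A$ be a connective commutative $\ess$-algebra and let $V$ be admissible for $A$. Then the natural map
$$\eq\bigl(\can,\varphi\colon TC(TC^-(A))\rra TC(TP(A))\bigr)\to\TCt(A)$$
is a $V$-equivalence. If in addition $\cE/p$ is bounded below, it is an equivalence after $p$-completion.
\end{theo}

\begin{proof}
By Proposition \ref{prop:cancel}, $\can-\varphi\colon Q^-\to Q^t$ is a $V$-equivalence. So $\Theta\colon\cE\to Y$ is a $V$-equivalence of underlying spectra. By Proposition \ref{prop:cyc} both sides are cyclotomic, so $TC(\Theta)$ is a $V$-equivalence, and Proposition \ref{prop:TCY} identifies its target. If $\cE/p$ is bounded below, then so is the cofiber of $\Theta$ modulo $p$. Being $V$-acyclic, this cofiber has no mod $p$ homology, and so it is trivial.
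\end{proof}

The rings $TC^-(A)$ and $TP(A)$ are not connective, so there are two possible definitions of their $TC$, the genuine one and that of \cite{NS}. The theorem holds for both. Indeed both are exact, and they agree on $V\wedge\cE$, which we have shown to be bounded below \cite[II.4.10]{NS}. From now on we use cyclotomic spectra in the sense of \cite{NS}.

\section{Perfectoid rings}

Let $A$ be a perfectoid ring and $W=A_{\inf}(A)$. The ring $W$ is $p$-torsion free and has a Frobenius automorphism $\varphi$. We have $A=W/\xi$ for a non-zero-divisor $\xi$, and $A^\flat=W/p$ is perfect and $\xi$-adically complete. Bhatt, Morrow and Scholze \cite[6.2, 6.3]{BMS} show that, for suitable generators with $|u|=|\sigma|=2$ and $|t|=-2$,
$$\pi_*B^-=W[u,t]/(ut-\xi),\qquad\pi_*B^t=W[\sigma^{\pm1}].$$
The map $\can$ is $W$-linear, the map $\varphi$ is $\varphi$-linear, and
$$\can(u)=\xi\sigma,\quad\can(t)=\sigma^{-1},\qquad\varphi(u)=\sigma,\quad\varphi(t)=\varphi(\xi)\sigma^{-1}.$$
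Let $P^-$ and $P^t$ be the connective covers of $B^-$ and $B^t$. Their homotopy rings are $W[u]$ and $W[\sigma]$, and $\varphi\colon P^-\to P^t$ is an equivalence. In this section we compare $\cE$ with
$$\cE^+=\eq\bigl(\can,\varphi\colon THH(P^-)\rra THH(P^t)\bigr).$$

\subsection{The weight filtration}

Filter each of these four ring spectra $B$ by the $\tau_{\ge2i}B$. The associated graded ring $\gr B$ has $\Sigma^{2i}H\pi_{2i}B$ in weight $i$. We get an exhaustive filtration of $THH(B)$ in which $\Fil^i$ is $2i$-connective and $\gr^i$ is the weight $i$ part of $THH(\gr B)$. The cyclotomic structure maps $\Fil^i$ to $(\Fil^{pi})^{tC_p}$; see \cite[Appendix A]{AMMN}, whose construction uses only the naturality of the Tate diagonal and applies to filtrations indexed by $\Z$. Hence $\Fil^1\to\Fil^0\to\gr^0$ is a cofiber sequence of cyclotomic spectra. The equalizers $\cE$ and $\cE^+$ inherit filtrations, and $\Fil^0\cE^+=\cE^+$.

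Since $A^\flat$ is perfect, $HH(W/\Z)\simeq W$. Therefore $THH(W)\simeq THH(\Z)\wedge_\Z W$, and
\begin{equation}\label{eq:THHW}
\pi_*(THH(W)/p)\cong\pi_*(THH(\Z)/p)\otimes A^\flat .
\end{equation}
In particular the $p$-completion of $THH(W)$ has trivial $\pi_1$, so Connes' operator $d$ vanishes on $W$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item Let $B$ be $P^-$ or $P^t$ with $i\ge1$, or $B^t$ with $i\in\Z$. Then $\gr^iTHH(B)$ is free over $THH(W)$ on $x^i$ and $x^{i-1}dx$, where $x$ is $u$ or $\sigma$.
\item The map $\can\colon\gr^iTHH(B^-)\to\gr^iTHH(B^t)$ is an equivalence for $i\le-1$, and $\varphi$ is an equivalence for $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\gr^i$ is bounded below, so (1) can be checked after base change along $THH(W)\to W$. There it is the Hochschild homology of a polynomial or Laurent polynomial algebra over $W$.

For (2) let $S=\gr B^-$. Then $\can$ inverts $t$ in $S$, and $\varphi$ inverts $u$. The cofiber of $t$ on $THH(S)$ is
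$$THH(S;S/t)\simeq S\wedge_{S\wedge_WS}THH(W;S/t).$$
Since $\pi_*(S/t)=A[u]$, the last factor lies in weights $\ge0$. The hypersurface $\pi_*S$ is free over $W$, and it has the Tate resolution over $\pi_*S\otimes_W\pi_*S$. This has exterior generators in weights $1$ and $-1$, for $u$ and $t$, and divided powers of a generator in weight $0$, for the relation. By the K\"unneth spectral sequence, the cofiber of $t$ lies in weights $\ge-1$. So multiplication by $t$ is an equivalence from weight $i$ to weight $i-1$ for all $i\le-1$, which proves the claim about $\can$. In the same way the cofiber of $u$ lies in weights $\le1$, which proves the claim about $\varphi$.
\end{proof}

\begin{cor}\label{cor:weights}
The maps $\Fil^0\cE\to\cE$ and $\Fil^1\cE^+\to\Fil^1\cE$ are equivalences.
\end{cor}

\begin{proof}
Let $n\ge1$. By Lemma \ref{lem:weights}, $\gr^{-n}THH(B^-)$ is free on $t^n$ and $t^{n-1}dt$, and $\can$ takes these classes to a basis. On them $\varphi=\varphi(\xi)^n\can$. By \eqref{eq:THHW}, the map $\can-\varphi$ on mod $p$ homotopy groups is a sum of copies of
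$$A^\flat\to A^\flat,\qquad a\mapsto a-\xi^{pn}a^p ,$$
which is bijective by $\xi$-adic completeness. So $\gr^{-n}\cE\simeq*$, and the first claim follows because the filtration is exhaustive.

In positive weights $THH(P^t)\to THH(B^t)$ is an equivalence by part (1) of the lemma. By part (2) and the equivalence $\varphi\colon P^-\to P^t$, so is $THH(P^-)\to THH(B^-)$. The second claim follows because the filtrations are complete.
\end{proof}

\subsection{Weight zero and a blow-up}

Let $J^-$ and $J^t$ be the cofibers of $THH(W)\to\gr^0THH(B^-)$ and $THH(W)\to\gr^0THH(B^t)$. By Corollary \ref{cor:weights}, the cofiber of $\cE^+\to\cE$ is the equalizer of $\can,\varphi\colon J^-\to J^t$.

\begin{lemma}\label{lem:blowup}
There are equivalences of cyclotomic spectra
$$J^-\simeq\cofib(THH(W)\to THH(A)),\qquad J^t\simeq\Sigma THH(W).$$
Under them $\can$ is the boundary map $\partial$, and $\varphi$ is $\partial$ followed by the Frobenius of $W$.
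\end{lemma}

\begin{proof}
We first translate into algebraic geometry. Let $S$ be a graded ring spectrum. The cyclic bar construction on the category of its weight shifts $S(i)$ has a free action of $\Z$, with quotient the weight zero part of $THH(S)$. So this part is $THH(\mathcal K)_{h\Z}$, where $\mathcal K$ is the category of perfect graded $S$-modules. Desuspending weight $i$ by $2i$ is a monoidal automorphism of graded $H\Z$-modules. For $S=\gr B$ it identifies $\mathcal K$ with the $\mathbb G_m$-equivariant perfect complexes on $\Spec\pi_*B$, where $\Z$ now acts by a weight shift combined with a double suspension. For any scheme with $\mathbb G_m$-action, write $\mathcal H(-)$ for the $\Z$-orbits of $THH$ of its equivariant perfect complexes. It takes localization sequences to cofiber sequences of cyclotomic spectra \cite{BlM12}.

Let $\pi\colon\mathrm{Bl}\to\Spec W[u]$ be the blow-up in the regular sequence $(\xi,u)$. Its two charts are $\Spec\pi_*B^-$, with $t=\xi/u$, and $\Spec W[\sigma]$, with $\sigma=u/\xi$. They meet in $\Spec\pi_*B^t$. The complement of the first chart is $\Gamma=\{\sigma=0\}\cong\Spec W$. It meets the exceptional divisor $D$ transversally in $\Spec A$, and $\pi$ maps it isomorphically to $\{u=0\}$.

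The equivariant perfect complexes supported on $\Gamma$ have a semiorthogonal decomposition into copies of the perfect $W$-modules, one for each weight. So pushing forward from $\Gamma$ gives the two localization sequences
\begin{gather*}
THH(W)\to\mathcal H(\mathrm{Bl})\to\gr^0THH(B^-),\\
THH(W)\to\mathcal H(\Spec W[\sigma])\to\gr^0THH(B^t).
\end{gather*}
The middle term of the second is $\gr^0THH(P^t)$, so its boundary map gives $J^t\simeq\Sigma THH(W)$.

By the blow-up formula (\cite{Tho}, and \cite{Khan} for stacks), $\pi^*$ is fully faithful, and the quotient is the category of graded perfect $A$-modules. The projection restricts to $D=\mathbb P^1_A$, twists by $\cO(-1)$ and takes global sections. By transversality it sends the pushforward of a module on $\Gamma$ to its base change along $W\to A$, up to a weight shift. Dividing the last two terms of the first sequence by $\mathcal H(\Spec W[u])=\gr^0THH(P^-)$, we get the cofiber sequence $THH(W)\to THH(A)\to J^-$.

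There are two maps from the first localization sequence to the second. One is restriction to the chart $\Spec W[\sigma]$. It is the identity on $\Gamma$, it induces $\can$ on the third term, and its composite with $\pi^*$ is $\can$. So $\can=\partial$. The other is $\pi_*$ followed by the isomorphism $\varphi\colon W[u]\to W[\sigma]$. It is the Frobenius of $W$ on $\Gamma$. It induces $\varphi$ on the third term, because $\pi$ is an isomorphism where $u$ is invertible. Its composite with $\pi^*$ is $\varphi$, because $\pi_*\pi^*\simeq\mathrm{id}$. This gives the formula for $\varphi$.
\end{proof}

\begin{theo}\label{theo:perf}
For every perfectoid ring $A$ there is a cofiber sequence of $p$-complete spectra
$$\eq\bigl(TC(P^-)\rra TC(P^t)\bigr)\to\TCt(A)\to\cofib\bigl(TC(A_{\inf}(A))^{h\varphi}\to TC(A)\bigr).$$
\end{theo}

\begin{proof}
By Corollary \ref{cor:weights}, $\cE/p$ is bounded below. So $\TCt(A)\simeq TC(\cE)$ by Example \ref{ex:adm}(2) and Theorem \ref{theo:main}. By Lemma \ref{lem:blowup}, the cofiber of $\cE^+\to\cE$ is the fiber of $(1-\varphi)\partial$. This is the pullback of $\partial$ along $\Sigma THH(W)^{h\varphi}\to\Sigma THH(W)$, that is, the cofiber of $THH(W)^{h\varphi}\to THH(A)$. Now apply $TC$.
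\end{proof}

\begin{cor}
For every perfectoid ring $A$ we have $L_{T(2)}\TCt(A)\simeq\bigl(L_{T(2)}K(TP(A))\bigr)^{h\varphi}$, where the Frobenius acts as $\varphi\circ\can^{-1}$.
\end{cor}

\begin{proof}
All $K(\Z)$-modules are $T(2)$-acyclic \cite{Mit}. This disposes of the last term in the theorem. It also allows us to replace $TC(P^-)$ and $TC(P^t)$ by K-theory, because the fiber of the cyclotomic trace depends only on $\pi_0$ \cite{DGM}. By purity \cite{LMMT}, $L_{T(2)}K$ inverts $T(1)\vee T(2)$-equivalences. The connective covers are such maps, and so is $\can$, whose fiber $\Sigma M_{h\T}$ is a colimit of $H\Z$-modules.
\end{proof}

\section{Two examples}

We end by working out $\cE^+$ for one ring of mixed characteristic and one of characteristic $p$.

\subsection{The algebraic K-theory of complex K-theory}

Let $C$ be a complete algebraically closed extension of $\mathbb Q_p$. By theorems of Suslin \cite{Sus} and Hesselholt \cite{Hes}, there are equivalences of $p$-complete ring spectra $ku\simeq K(\cO_C)\simeq TC(\cO_C)$.

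\begin{theo}\label{theo:OC}
The map $TC(TC(\cO_C))\to\TCt(\cO_C)$ of Definition \ref{def:trace} is part of a cofiber sequence of $p$-complete spectra
$$TC(ku)\to\TCt(\cO_C)\to\cofib\bigl(TC(\Z)\to TC(\cO_C)\bigr).$$
\end{theo}

\begin{proof}
Since $TC(\cO_C)$ is connective, it maps to the equalizer of $P^-\rra P^t$. This gives a filtered cyclotomic map $THH(ku)\to\cE^+$. Write the image of the Bott class $\beta$ as $\gamma u$, with $\gamma\in W$. Since $\pi_*TC(\cO_C)=\Z_p[\beta]$, the long exact sequence of $\can-\varphi$ breaks up into short exact sequences of torsion free groups. Modulo $p$ they read
$$0\to\Fp\xrightarrow{\gamma^i}A^\flat\xrightarrow{\xi^i-\varphi}A^\flat\to0,\qquad i\ge0 .$$
For $i\ge1$, the module $\gr^iTHH(ku)$ is free over $THH(\Z)$ on $\beta^i$ and $\beta^{i-1}d\beta$, by the proof of Lemma \ref{lem:weights}(1). These classes map to $\gamma^i$ times the basis $u^i,u^{i-1}du$. That basis is mapped by $\varphi$ to the basis $\sigma^i,\sigma^{i-1}d\sigma$, and by $\can$ to $\xi^i$ times the same basis. For $i=0$ the same holds with the single generator $1$. By \eqref{eq:THHW}, the mod $p$ homotopy groups of
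$$\gr^iTHH(ku)\to\gr^iTHH(P^-)\xrightarrow{\can-\varphi}\gr^iTHH(P^t)$$
form a sum of copies of the sequence above. So $THH(ku)\to\cE^+$ is an equivalence in each weight, and hence an equivalence. In weight zero we get $THH(\Z)\simeq THH(W)^{h\varphi}$. The result is now a case of Theorem \ref{theo:perf}.
\end{proof}

\begin{cor}\label{cor:OC}
Let $V$ be a finite $p$-local spectrum of type $2$. The trace
$$V_*K(K(\cO_C))\to V_*\TCt(\cO_C)$$
is an isomorphism in all sufficiently large degrees. In particular $L_{T(2)}\TCt(\cO_C)\simeq L_{T(2)}K(ku)$.
\end{cor}

\begin{proof}
Both $V\wedge TC(\Z)$ and $V\wedge ku$ are bounded, so the theorem shows that $V_*TC(ku)\to V_*\TCt(\cO_C)$ is an isomorphism in large degrees. By \cite{DGM}, the cyclotomic traces of $K(\cO_C)$ and of $ku$ have the same fiber as $K(\Z)\to TC(\Z)$. This fiber is bounded after smashing with $V$, by the Lichtenbaum--Quillen conjecture for $\Z$, a theorem of Rost and Voevodsky.
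\end{proof}

For $p\ge5$, Ausoni \cite{Aus} has shown that $V(1)_*K(ku_p)$ is, up to a finite group, a nonzero finitely generated free $\Fp[v_2]$-module. So the same module describes $V(1)_*\TCt(\cO_C)$ in large degrees, and $v_2$ acts bijectively there. This is red shift by two in the strong sense of Ausoni and Rognes \cite{AR}.

\subsection{The prime field}

\begin{theo}\label{theo:Fp}
There is a cofiber sequence of $p$-complete spectra
$$TC(\Z)\vee\Sigma^{-1}TC(\Z)\to\TCt(\Fp)\to TC(\Z)\vee\cofib\bigl(TC(\Z)\to TC(\Fp)\bigr).$$
In particular $V_*\TCt(\Fp)$ is a finite group for every $V$ of type $2$.
\end{theo}

\begin{proof}
Here $W=\Z_p$, its Frobenius is the identity, and $\xi$ is a unit times $p$. By Lemma \ref{lem:weights}(1), the map $\can\colon THH(P^-)\to THH(P^t)$ is zero on mod $p$ homotopy in positive weights, while $\varphi$ is an equivalence. Hence
$$\cE^+\simeq\gr^0\cE^+=THH(W)^{h\varphi}\simeq THH(\Z)\vee\Sigma^{-1}THH(\Z).$$
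The map from $THH(W)^{h\varphi}$ to $THH(\Fp)$ factors through the projection to the first summand. Now apply Theorem \ref{theo:perf}. The last statement holds because $V_*TC(\Z)$ and $V_*TC(\Fp)$ are finite.
\end{proof}

So a $v_1$-self map acts bijectively on the mod $p$ homotopy of $\TCt(\Fp)$ in large degrees. These periodic groups are not zero, since there is a ring map to $(\Lambda_{\T^2}\Fp)^{h\T^2}$, which has height one \cite{Zha}.

\end{document}
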